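# Bounds on the Number of Coins of k Unknown Weights That a Balance Can Test for Equality

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $m(n,k)$ be the largest number of coins, having at most $k$ distinct unknown weights, for which $n$ weighings on a balance can decide whether all the weights are equal. Alon and Kozlov determined $m(n,k)$ up to a constant factor for $k\ge 3$. In this paper we determine it asymptotically for growing $k$. If $k\to\infty$ and $n-k=n^{1-o(1)}$, then
$$m(n,k)=(1+o(1))\left(n+\frac{n\log n}{2\log k}\right).$$
In particular, about $3n/2$ coins can be tested when $k=0.99n$, although only $n+1$ can be tested when $k\ge n+2$. The lower bound comes from a sharp estimate on the number of distinct entries in the null vectors of a random sign matrix. The upper bound is an entropy estimate. For fixed $k$ we do not determine the constant, and our two bounds differ by the factor $\log k/\log\lceil k/2\rceil$.

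## 1. Introduction

Coin weighing problems ask how much can be learned about a vector from a few linear measurements with coefficients $0,\pm1$. They are well understood when the possible weights are known. Unknown real weights are harder, because a single design must work for a continuum of alphabets. We study the basic decision problem of this kind: are all the coins equally heavy? We first recall the earlier work.

Erdős and Rényi [1] considered the identification of $m$ coins of two known weights with a spring scale. They showed by random choice that $O(m/\log m)$ non-adaptive weighings suffice, and proved a lower bound of the same order. The sharp constant was attained by the constructions of Lindström [2] and of Cantor and Mills [3].

The equality problem on a balance with two unknown weights was studied by Kozlov and Vu [4], who showed that the natural doubling strategy is far from optimal. Alon and Vu [5] proved that $m(n,2)=n^{(1/2+o(1))n}$.

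Alon and Kozlov [6] found that a third weight changes the answer completely. Using probabilistic and linear-algebraic arguments, they proved
$$m(n,k)=\Theta\left(\frac{n\log n}{\log k}\right)\qquad(3\le k\le n+1).$$
This is the work closest to ours. To our knowledge, the asymptotic value of $m(n,k)$ has not been determined anywhere in this range.

Our tools come from the invertibility theory of random matrices. We determine a null vector from some rows and test it against the others, as in Kahn, Komlós and Szemerédi [7]. We also use the classification of unit vectors by their distance from sparse vectors and by their least common denominator, due to Rudelson and Vershynin [8], [9]. The additional ingredient is a count of integer vectors with few distinct entries (Lemma 5). This count cancels the small-ball probability at every scale and so gives the sharp threshold.

Section 2 reduces the problem to one about matrices. Section 3 is the main part and contains the lower bounds. Section 4 gives the upper bound. Section 5 derives the asymptotic formula and gives examples, and Section 6 states what remains open. Two standard estimates are proved in the appendices.

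## 2. Preliminaries

Logarithms are natural. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\mathbf 1$ is the all-ones vector.

### 2.1. The weighing problem

The $m$ coins have positive real weights taking at most $k$ distinct values, which are not known. A weighing compares two disjoint sets of coins and reports which is heavier, or that they balance. Weighings may be chosen adaptively, and the final answer must always be correct.

We use the following standard reformulation (see [4]–[6]).

**Proposition 1:** $n$ weighings suffice for $m$ coins if and only if there is an $n\times m$ matrix $A$ with entries $0,\pm1$ such that $A\mathbf 1=0$ and every $x\in\ker A$ with at most $k$ distinct entries is constant.

**Proof:** Given $A$, perform the weighings described by its rows. They all balance exactly when the weights are equal.

Conversely, run a correct strategy on the weight vector $\mathbf 1$ and record its weighings as rows. Replace each row with nonzero sum by a zero row, and add zero rows until there are $n$. Call the result $A$.

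Suppose that a nonconstant $x\in\ker A$ has at most $k$ distinct entries. For small $t>0$, the vector $\mathbf 1+tx$ is an allowed nonconstant weight vector. It balances the recorded weighings with zero sum, and tips the others in the same direction as $\mathbf 1$ does. The strategy therefore gives the same answer on both vectors, a contradiction. ∎

For $y\in\mathbb R^M$, let $\ell(y)$ be the number of distinct nonzero entries of $y$. We call a matrix $B$ **$k$-good** if it has no nonzero null vector $y$ with $\ell(y)\le k-1$. A few reference coins remove the condition on row sums.

**Lemma 1:** Let $t\ge1$ be an integer. Suppose $B\in\{\pm1\}^{N\times M}$ is $k$-good and its row sums have absolute value at most $t$. Then $m(N+t-1,k)\ge M+t$.

**Proof:** Add $t$ reference coins and use $t-1$ rows to compare consecutive ones. Extend each row of $B$ by entries $0,\pm1$ on the reference coins so that its sum is zero.

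Let $x$ be a null vector of the resulting matrix with at most $k$ distinct entries. The reference coins have a common value $v$. The vector $y=(x_i-v)_{i\le M}$ satisfies $By=0$ and $\ell(y)\le k-1$. Hence $y=0$ and $x$ is constant. Proposition 1 completes the proof. ∎

### 2.2. Random sign matrices

From now on, $B$ is an $N\times M$ matrix of independent uniform signs, and $\xi$ is uniform on $\{\pm1\}^M$. Put
$$\rho(y)=\sup_{a\in\mathbb R}\mathbb P(\langle\xi,y\rangle=a).$$
If $y$ has $s\ge1$ nonzero entries, the Littlewood–Offord theorem of Erdős [10] gives
$$\rho(y)\le 2^{-s}\binom{s}{\lfloor s/2\rfloor}\le\min\{1/2,\ s^{-1/2}\}.\tag{1}$$

For $y\ne0$, let $L(y)$ be the space of vectors that vanish where $y$ vanishes and are constant on each level set of $y$. It has dimension $\ell(y)$. There are at most $k^M$ such spaces with $\ell(y)\le k-1$, since each is specified by a map $\{1,\dots,M\}\to\{0,\dots,k-1\}$.

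**Lemma 2:**

(i) If $B$ is not $k$-good, it has a nonzero null vector $y$ with $\ell(y)\le k-1$ and $\ker B\cap L(y)=\mathbb Ry$.

(ii) Let $L$ be a fixed subspace of dimension $d$, where $1\le d\le N$, and let $0<p\le1$. The probability that $\ker B\cap L$ is a line spanned by a vector $y$ with $\rho(y)\le p$ is at most
$$\binom N{d-1}p^{N-d+1}.$$

**Proof:** (i) Choose a nonzero null vector $y$ with $\ell(y)$ minimal. If $\ker B\cap L(y)$ had dimension at least two, it would contain a nonzero vector vanishing on one of the nonzero level sets of $y$. This contradicts minimality.

(ii) On the event in question, the rows restricted to $L$ have rank $d-1$. Thus some $d-1$ rows already have kernel $\mathbb Ry$ in $L$. Fix their indices and condition on these rows, which determines the line. Each remaining row is then orthogonal to $y$ with probability at most $p$, independently of the others. Sum over the choices of indices. ∎

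## 3. Lower Bounds for the Number of Coins

We show that a random sign matrix is $k$-good for as large an $M$ as possible. Section 3.1 treats small $k$ by a direct count. Section 3.2 treats $k$ polynomial in $N$, where that count is no longer sharp. All limits are as $N\to\infty$, uniformly over the stated ranges of $k$ and $M$.

### 3.1. Few weights

**Theorem 1:** Fix $0<\varepsilon<1$. If $3\le k\le\sqrt N$ and
$$M\log k\le(1-\varepsilon)\frac N2\log N,$$
then $B$ is $k$-good with probability $1-o(1)$.

**Proof:** Suppose $B$ is not $k$-good, and let $y$ be given by Lemma 2(i). Let $s$ be the size of its support, and put $s_0=N/\log^2N$.

For a given $s\le s_0$ there are at most $(kM)^s$ spaces $L(y)$, each of dimension at most $s$. By (1) and Lemma 2(ii) with $p=1/2$, this case has probability at most
$$\sum_{1\le s\le s_0}(kM)^sN^s2^{s-N}=2^{-N+o(N)}.$$

If $s>s_0$, then $\rho(y)\le(\log N)/\sqrt N$. By Lemma 2(ii), this case has probability at most
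$$k^M2^N\left(\frac{\log N}{\sqrt N}\right)^{N-k}\le\exp\left(-\left(\frac\varepsilon2-o(1)\right)N\log N\right).\qquad∎$$

### 3.2. Many weights

**Theorem 2:** Fix $0<\varepsilon,\sigma<1$. If $N^\sigma\le k\le N-\sqrt N$ and
$$N\le M\le N+(1-\varepsilon)\frac{N\log(N-k)}{2\log k},\tag{2}$$
then $B$ is $k$-good with probability $1-o(1)$.

The hypotheses imply $M\le cN$, where $c=1+1/(2\sigma)$. We need three lemmas. The first two are versions of estimates in [8], [9], and are proved in the appendices.

**Lemma 3:** There are $K\ge1$ and $\delta,r\in(0,1)$, depending only on $c$, such that for $N\le M\le cN$ the following hold with probability $1-o(1)$:

(a) $\|B\|\le K\sqrt N$.

(b) Every unit null vector of $B$ is at distance greater than $r$ from all vectors with at most $\delta M$ nonzero entries.

Call a unit vector **spread** if it has the distance property in (b). Put $\lambda=\sqrt\delta/2$. For a parameter $\alpha\ge1$, define
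$$D(y)=\inf\{u\ge\lambda\sqrt M:\ \operatorname{dist}(uy,\mathbb Z^M)\le\alpha\},$$
where the infimum of the empty set is $\infty$.

**Lemma 4:** There is a constant $C$, depending only on $r$, such that for every spread vector $y$ and every $\tau\ge\max\{1/D(y),e^{-2\alpha^2}\}$,
$$\rho(y)\le C\tau,\qquad \mathbb P(\|By\|\le\tau\sqrt N)\le(C\tau)^N.$$

**Lemma 5:** Let $k\le N\le M$ and $H\ge1$. The number of vectors $z\in\mathbb Z^M$ with $\|z\|\le H\sqrt M$ and at most $k$ distinct entries is at most
$$63^M H^Nk^{M-N}.\tag{3}$$

**Proof:** The unit ball of $\mathbb R^j$ has volume at most $(2\pi e/j)^{j/2}$. Place a unit cube at each integer point. This shows that for $R\ge\sqrt j$, the ball of radius $R$ about the origin contains at most $(7R/\sqrt j)^j$ integer points.

If $H\le k$, the required number is therefore at most
$$(7H)^M\le7^MH^Nk^{M-N}.$$

Now let $H>k$, and count the vectors with exactly $j\le k$ distinct entries. Each of the $j!$ orderings of these entries is an integer point of norm at most $H\sqrt M$ in $\mathbb R^j$. Hence the number of possible sets of entries is at most
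$$\frac{(7H\sqrt{M/j})^j}{j!}\le(7e)^j\left(\frac Mj\right)^{j/2}\left(\frac Hj\right)^j\le(7e^{3/2})^M\left(\frac Hj\right)^j.$$
Each set gives at most $j^M$ vectors. Since $j\le k\le N$ and $H>k$,
$$H^jj^{M-j}\le H^jk^{M-j}\le H^Nk^{M-N}.$$
There are at most $2^M$ values of $j$, and $14e^{3/2}<63$. This proves (3). ∎

**Proof of Theorem 2:** Choose $\alpha>0$ by
$$\alpha^2=\frac{4N\log N}{N-k}.\tag{4}$$
Then $\alpha^2\ge4\log N$ and $\alpha=o(\sqrt N)$. We assume that $N$ is large enough that $\alpha<\lambda\sqrt M$.

Suppose that the conclusions of Lemma 3 hold but $B$ is not $k$-good. Let $y$ be given by Lemma 2(i), normalized to have length one. It is spread and has at most $k$ distinct entries. We bound the probabilities of two cases. The bounds are unconditional; Lemma 3 is used only to show that one of the two events occurs.

*Case 1: $D(y)>e^{\alpha^2}$.* Lemma 4 with $\tau=e^{-\alpha^2}$ gives
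$$\rho(y)\le Ce^{-\alpha^2}\le e^{-\alpha^2/2}.$$
By (2), we have $k^M\le N^{3N/2}$. Apply Lemma 2(ii) to each possible space $L(y)$ and use (4). This case has probability at most
$$k^M2^Ne^{-\alpha^2(N-k)/2}\le2^NN^{-N/2}=o(1).$$

*Case 2: $D(y)\le e^{\alpha^2}$.* Consider a scale $D=2^j\lambda\sqrt M\le e^{\alpha^2}$, with $j\ge0$ an integer. For large $N$ there are at most $N$ such scales. Let $Y_D$ be the deterministic set of spread vectors $x$ that have at most $k$ distinct entries and satisfy $D\le D(x)<2D$. The vector $y$ lies in one of these sets.

For $x\in Y_D$, let $z(x)$ be obtained by rounding each coordinate of $D(x)x$ to a nearest integer, with ties rounded upward. Equal coordinates are rounded to equal integers, so $z(x)$ has at most $k$ distinct entries.

The infimum defining $D(x)$ is attained, so $\|D(x)x-z(x)\|\le\alpha<D$. It follows that $0<\|z(x)\|\le3D$ and
$$\left\|x-\frac{z(x)}{\|z(x)\|}\right\|\le\frac{2\alpha}D.\tag{5}$$

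For each integer vector $z$ that arises in this way, fix one $x_z\in Y_D$ with $z(x_z)=z$. Apply Lemma 5 with $H=3D/(\lambda\sqrt M)\ge1$. The number of these representatives is at most
$$63^M\left(\frac{3D}{\lambda\sqrt M}\right)^Nk^{M-N}.\tag{6}$$

By (5), every member of $Y_D$ is within $4\alpha/D$ of a representative. Thus, if $Y_D$ contains a null vector and $\|B\|\le K\sqrt N$, some representative satisfies
$$\|Bx_z\|\le\tau\sqrt N,\qquad \tau=\frac{4K\alpha}D.$$
Here $\tau\ge1/D\ge\max\{1/D(x_z),e^{-2\alpha^2}\}$. By Lemma 4, each representative satisfies this inequality with probability at most $(4CK\alpha/D)^N$.

When this probability is multiplied by (6), the powers of $D$ cancel. Since $N\le M\le cN$, Case 2 has probability at most
$$N\left(\frac{C_1\alpha^2}N\right)^{N/2}k^{M-N},$$
where $C_1$ depends only on $\sigma$. Substituting (4) and (2) bounds this by
$$N\left(\frac{4C_1\log N}{N-k}\right)^{N/2}(N-k)^{(1-\varepsilon)N/2}
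=N\left(\frac{4C_1\log N}{(N-k)^\varepsilon}\right)^{N/2}.$$
This tends to zero because $N-k\ge\sqrt N$. ∎

We now return to the coins.

**Theorem 3:** As $n\to\infty$, uniformly for $3\le k\le n-n^{2/3}$,
$$m(n,k)\ge n+(1-o(1))\frac{n\log(n-k)}{2\log k}.\tag{7}$$

**Proof:** Fix $0<\varepsilon<1$ and put
$$t=\lceil n^{3/5}\rceil,\qquad N=n-t+1,\qquad M=N+\left\lfloor(1-\varepsilon)\frac{N\log(N-k)}{2\log k}\right\rfloor.$$
For large $n$ we have $N-k\ge(n-k)/2\ge\sqrt N$ and $M\le n\log n$.

If $k\le N^{\varepsilon/4}$, then $M\log k\le(1-\varepsilon/2)(N/2)\log N$, so Theorem 1 applies with $\varepsilon/2$ in place of $\varepsilon$. Otherwise Theorem 2 applies with $\sigma=\varepsilon/4$. In both cases $B$ is $k$-good with probability $1-o(1)$.

By Hoeffding's inequality, some row sum exceeds $t$ in absolute value with probability at most $2Ne^{-t^2/(2M)}=o(1)$. Hence a matrix satisfying the hypotheses of Lemma 1 exists, and
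$$m(n,k)\ge M+t\ge n+(1-\varepsilon)\frac{N\log(N-k)}{2\log k}.$$
Uniformly in $k$, we have $N\sim n$ and $\log(N-k)\sim\log(n-k)$. Since $\varepsilon$ is arbitrary, (7) follows. ∎

## 4. An Upper Bound for the Number of Coins

The upper bound is the entropy form of the counting argument of Erdős and Rényi [1], applied to equally spaced weights.

**Theorem 4:** Let $k\ge3$ and $q=\lceil k/2\rceil$. If $n$ weighings suffice for $m$ coins, then
$$m-1\le n+\frac{n\log(2m)}{2\log q}.\tag{8}$$
Consequently, uniformly for $3\le k\le n+1$,
$$m(n,k)\le n+(1+o(1))\frac{n\log n}{2\log\lceil k/2\rceil}.\tag{9}$$

**Proof:** Let $A$ be given by Proposition 1, and let $X$ be uniform on $\{0,\dots,q-1\}^{m-1}\times\{0\}$. The difference of two distinct points of this set is nonconstant and has at most $2q-1\le k$ distinct entries. Therefore $A$ is injective on the set, and the entropy of $AX$ is
$$H(AX)=(m-1)\log q.$$

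An integer-valued random variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$. To see this, add an independent uniform variable on $[0,1]$ and use the Gaussian maximum-entropy bound.

Each coordinate of $AX$ has variance at most $(m-1)(q^2-1)/12$. Subadditivity of entropy now gives
$$(m-1)\log q\le\frac n2\log\left(\frac{\pi e}6mq^2\right).$$
Since $\pi e/6<2$, this proves (8).

As $q\ge2$, inequality (8) implies $m=O(n\log n)$. Hence $\log(2m)\le(1+o(1))\log n$, and (9) follows. ∎

For comparison, we include the elementary case of very many weights.

**Proposition 2:** If $k\ge n+2$, then $m(n,k)=n+1$.

**Proof:** Comparing consecutive coins tests $n+1$ coins. If $m\ge n+2$, every $n\times m$ matrix has a nonzero null vector supported on its first $n+1$ coordinates. This vector is nonconstant and has at most $n+2$ distinct entries, so Proposition 1 applies. ∎

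## 5. Asymptotic Analysis

**Theorem 5:** Suppose $k=k(n)\to\infty$, $k<n$ and $\log(n-k)\sim\log n$. Then
$$m(n,k)=n+(1+o(1))\frac{n\log n}{2\log k}.$$

**Proof:** For large $n$ we have $3\le k\le n-n^{2/3}$, so both (7) and (9) apply. They agree asymptotically because $\log(n-k)\sim\log n$ and $\log\lceil k/2\rceil\sim\log k$. ∎

**Remark 1:** The strategy that attains this value is non-adaptive, and almost every sign matrix gives one. The upper bound holds for all adaptive strategies and uses only equally spaced weights. Thus, in the range of Theorem 5, arbitrary real weights are asymptotically no harder to test than equally spaced ones.

**Example 1 (Polynomially many weights):** If $k=n^{\sigma+o(1)}$ for a fixed $0<\sigma<1$, then
$$m(n,k)\sim\left(1+\frac1{2\sigma}\right)n.$$
For instance, $m(n,\lfloor\sqrt n\rfloor)\sim2n$.

**Example 2 (Linearly many weights):** For every fixed $0<\beta<1$,
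$$m(n,\lfloor\beta n\rfloor)\sim\frac32n.$$
The constant does not depend on $\beta$. It persists, for example, at $k=\lfloor n-n/\log n\rfloor$. By Proposition 2, the ratio $m(n,k)/n$ therefore falls from $3/2$ to $1$ inside a window of $o(n)$ values of $k$.

**Example 3 (A fixed number of weights):** For fixed $k\ge3$, inequalities (7) and (9) place every limit point of $m(n,k)/(n\log_2n)$ between $1/(2\log_2k)$ and $1/(2\log_2\lceil k/2\rceil)$. Some values, rounded outward, are as follows.

| $k$ | Lower bound | Upper bound |
|---|---|---|
| 3 | 0.315 | 0.500 |
| 5 | 0.215 | 0.316 |
| 15 | 0.127 | 0.167 |
| 255 | 0.062 | 0.072 |

## 6. Conclusion

We have replaced the order-of-magnitude estimate of Alon and Kozlov by an asymptotic formula whenever $k\to\infty$ and $n-k=n^{1-o(1)}$. In this range random weighings are asymptotically optimal.

Two cases are not settled here. For fixed $k$, the constant is determined only up to the factor $\log k/\log\lceil k/2\rceil$. For $n-k=n^{\gamma+o(1)}$ with fixed $2/3<\gamma<1$, we prove only that $m(n,k)/n$ lies asymptotically between $1+\gamma/2$ and $3/2$, and Theorem 3 gives no bound when $n-k<n^{2/3}$. It would be interesting to know whether $m(n,n+1)\sim3n/2$, and to find explicit weighings that attain Theorem 5.

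## Appendix A

**Proof of Lemma 3:** There is an absolute constant $C_0$ such that $\|B\|\le C_0(\sqrt N+\sqrt M+s)$ with probability at least $1-2e^{-s^2}$, for every $s>0$ [11, Theorem 4.4.5]. Taking $s=\sqrt N$ gives (a).

Fix a unit vector $x$ and let $S=\langle\xi,x\rangle$. Since $\mathbb ES^2=1$ and $\mathbb ES^4\le3$, the Paley–Zygmund inequality gives $\mathbb P(S^2>1/4)\ge3/16$. By Hoeffding's inequality, at least $N/8$ coordinates of $Bx$ exceed $1/2$ in absolute value, except with probability at most $e^{-N/128}$. Thus
$$\mathbb P(\|Bx\|\le\sqrt N/6)\le e^{-N/128}.$$

Put $r=1/(18K)$. The unit vectors with at most $\delta M$ nonzero entries have an $r$-net, consisting of such vectors, of size at most
$$\binom M{\lfloor\delta M\rfloor}\left(\frac3r\right)^{\delta M}\le\left(\frac{3e}{\delta r}\right)^{\delta M}.$$
Choose $\delta$, depending only on $c$, so that this is at most $e^{N/256}$. With probability $1-o(1)$, every point $x$ of the net then satisfies $\|Bx\|>\sqrt N/6$.

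Suppose that a unit null vector $y$ is within $r$ of a vector $v$ with at most $\delta M$ nonzero entries. Then $y$ is within $2r$ of $v/\|v\|$, and hence within $3r$ of a point $x$ of the net. By (a),
$$\|Bx\|\le3rK\sqrt N=\sqrt N/6,$$
a contradiction. This proves (b). ∎

## Appendix B

**Proof of Lemma 4:** Put $S=\langle\xi,y\rangle$. Esseen's inequality [12] states that, for an absolute constant $C_0$,
$$\sup_a\mathbb P(|S-a|\le\tau)\le C_0\tau\int_{-1/\tau}^{1/\tau}|\mathbb Ee^{isS}|\,ds.$$
Substitute $s=\pi u$ and use $|\cos\pi v|\le\exp(-2\operatorname{dist}(v,\mathbb Z)^2)$. The right-hand side is at most
$$2\pi C_0\tau\int_0^{1/(\pi\tau)}\exp\left(-2\operatorname{dist}(uy,\mathbb Z^M)^2\right)du.$$

If $0<u\le\lambda\sqrt M$, a nearest integer point to $uy$ has at most $4u^2\le\delta M$ nonzero entries. Since $y$ is spread, the distance in the integrand is at least $ru$.

The remaining values of $u$ in the integral satisfy $\lambda\sqrt M<u<D(y)$, so the distance exceeds $\alpha$. Therefore
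$$\sup_a\mathbb P(|S-a|\le\tau)\le2\pi C_0\left(\frac\tau r+e^{-2\alpha^2}\right)\le C'\tau,$$
where $C'$ depends only on $r$. In particular, $\rho(y)\le C'\tau$.

Cover the line by the intervals $[(2j-1)\tau,(2j+1)\tau]$, for $j\in\mathbb Z$. This gives
$$\mathbb Ee^{-S^2/\tau^2}\le C'\tau\left(1+2\sum_{j\ge1}e^{-(2j-1)^2}\right)\le2C'\tau.$$
By Markov's inequality and the independence of the rows,
$$\mathbb P(\|By\|^2\le\tau^2N)\le e^N\left(\mathbb Ee^{-S^2/\tau^2}\right)^N\le(2eC'\tau)^N.$$
Take $C=2eC'$. ∎
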